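# Local integrators of arbitrary order for stochastic conservation laws with exact detailed balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conserved order parameter in contact with a heat bath evolves reversibly with respect to the Gibbs distribution. Matched finite differences carry this property over to a lattice, but a finite time step usually destroys it, and the known Metropolis corrections have low order. For model B with a polynomial free energy, and for every $p$, we construct an explicit conservative integrator of weak order $p$ that satisfies detailed balance exactly at every time step. A step consists of $2^{d+1}$ layers of local updates. Their range grows linearly with $p$, which is optimal. The error bound for equilibrium time correlations is independent of the system size, including at criticality and in the two-phase region. The spatial operators are isotropic to any prescribed order and have no checkerboard modes.

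## 1. Introduction

Concentration fluctuations in mixtures, the roughening of interfaces and the slowing down of transport near a critical point are all described by conservation laws with a random flux [1]. Microscopic reversibility ties the strength of this flux to the dissipation. The resulting detailed balance fixes the equilibrium distribution and makes equilibrium correlations symmetric in time.

A numerical method can lose this property in space or in time. In space, the remedy is to take the divergence to be minus the adjoint of the gradient, and the Laplacian to be their product [2]. Banerjee, Succi, Ansumali and Adhikari [3] did this with stencils whose leading error is isotropic, and advanced the lattice equations with a delayed explicit step. They identified a stationary distribution independent of the time step as an outstanding problem. Their integrator has a bias of first order in the step, as we compute in section 4.

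Here we remove this bias for the nonlinear model and also obtain any order of temporal accuracy, with local updates and with errors that do not grow with the system. The random flux is made a dynamical variable for the duration of a step, which turns the step into a reversible deterministic flow. This flow is cut into blocks and corrected order by order, until the cumulants of the increment of the field agree with those of model B. Cumulants involve only connected clusters, so every correction fits inside a block.

Several lines of earlier work lead up to this result.

- Crank–Nicolson steps give exact static covariances for linear equations [4].
- Local Metropolis updates of random fluxes preserve the nonlinear Gibbs distribution and are used in current simulations of model B and related fluids [5–7]. They use random-walk proposals, for which the weak order established in [8] is $1/2$.
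- For finite-dimensional diffusions with constant mobility, Bou-Rabee, Donev and Vanden-Eijnden [8] reached order $3/2$ with a global acceptance test. Order two was obtained for transport coefficients in [9] and for Metropolized Langevin splittings in [10].
- Exact simulation [11] accepts or rejects whole paths and has a random cost.
- Local splittings admit size-independent error bounds [12], but splittings with positive substeps cannot in general exceed order two [13]. Commutator corrections give order four [14], without exact equilibrium.
- Accurate local circuits have recently been found for open quantum lattices [15]. They concern bounded generators and do not aim at exact detailed balance.

We know of no earlier local integrator with exact detailed balance and order above two. Our construction borrows the extended phase space of hybrid Monte Carlo [16], the acceptance test for maps that change volume [17], and the idea of order-by-order correction from Cornish–Fisher expansions and modified equations [18].

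Sections 2 and 3 define the model and its spatial discretization. Section 4 examines explicit integrators and states the main theorem. Section 5 introduces reversible updates and a second-order scheme in closed form, and section 6 treats arbitrary order. Section 7 proves the error bound and section 8 applies it to the structure factor. All results are analytical.

## 2. Model B

With the mobility and $k_BT$ set to one, model B in $d$ dimensions is

$$
\partial_t\phi=\nabla^2\frac{\delta\mathcal F}{\delta\phi}+\sqrt2\,\nabla\cdot\boldsymbol\zeta,\qquad 
\mathcal F=\int d^dx\,\Big[f(\phi)+\tfrac K2(\nabla\phi)^2\Big],
$$

where $\boldsymbol\zeta$ is a vector of unit space-time white noises. We take $K\ge0$ and let $f$ be a polynomial of degree $2m\ge2$ with positive leading coefficient. This includes the Gaussian model and $f=\frac12A\phi^2+\frac14B\phi^4$ with $B>0$ and either sign of $A$. We assume neither convexity nor decay of correlations.

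## 3. Spatial discretization and detailed balance

Consider a periodic cubic lattice of side $L$ and unit spacing, with distances measured in the maximum norm. A bond $b=(x,i)$ joins $x$ to its neighbour in direction $i$, and is said to be located at $x$.

A centred gradient evaluated on sites has a Fourier symbol that is odd and $2\pi$-periodic. It therefore vanishes whenever every $q_i$ is $0$ or $\pi$. This applies to the gradient of [3]. On an even lattice their Laplacian thus annihilates $2^d-1$ checkerboard modes besides the constant, and these modes never equilibrate.

We use instead the standard staggered differences of order $2s$ [19]. Write $\arcsin y=\sum_k a_ky^{2k+1}$. The gradient $G$ maps sites to bonds, and its symbol in direction $i$ is $\mathrm i e^{\mathrm iq_i/2}g_s(q_i)$, where

$$
g_s(q)=2\sum_{k=0}^{s-1}a_k\sin^{2k+1}(q/2).
$$

The divergence is $-G^{\mathsf T}$ and the Laplacian is $-\Lambda=-G^{\mathsf T}G$. Since all $a_k$ are positive, the symbol $\lambda(\mathbf q)=\sum_i g_s(q_i)^2$ of $\Lambda$ obeys

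$$
4\pi^{-2}q^2\le\lambda(\mathbf q)\le q^2,\qquad \lambda(\mathbf q)=q^2+O(q^{2s+2})
$$

in the Brillouin zone. Only constants are annihilated, and anisotropy first appears at relative order $q^{2s}$. For $d=s=2$ the Laplacian has 13 points and no $q^4$ error, compared with 21 points and an isotropic $q^4$ error in [3].

The lattice free energy and dynamics are

$$
F=\sum_xf(\phi_x)+\tfrac K2|G\phi|^2,\qquad d\phi=-\Lambda\nabla F\,dt+\sqrt2\,G^{\mathsf T}dW. \tag{1}
$$

Because $f''$ is bounded below, the drift is one-sided Lipschitz at fixed mean in the metric $\Lambda^{-1}$. Hence (1) has a global flow that is smooth in the initial field.

Let $\mu\propto e^{-F}d\phi$, and let $\mu_{\bar\phi}$ be $\mu$ conditioned on the spatial mean $\bar\phi$. Define

$$
D_b=\sum_xG_{bx}\frac{\partial}{\partial\phi_x},\qquad F_b=D_bF,\qquad D_b^*=-D_b+F_b .
$$

Here $D_b^*$ is the adjoint of $D_b$ in $L^2(\mu)$. The generator of (1) is

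$$
\mathcal L=\sum_b\mathcal L_b,\qquad \mathcal L_b=-D_b^*D_b ,
$$

and its self-adjointness expresses detailed balance.

Let $N_b$ consist of the location of $b$ and the sites that occur in $D_b$ or $F_b$. We fix an integer $\rho$ that bounds the diameters of these sets. Equilibrium averages are written $\langle\cdot\rangle$ and equilibrium $L^r$ norms $\|\cdot\|_r$. Constants $C$ never depend on $L$ or on the time step $\delta t$.

## 4. Explicit time integrators

In the Gaussian model $f=A\phi^2/2$, normalize a Fourier mode to unit equilibrium variance and put $z=\delta t\,\lambda(A+K\lambda)$. The delayed scheme of [3] becomes

$$
y_{n+1}=y_n-zy_{n-1}+\sqrt{2z}\,\zeta_n .
$$

For $0<z<1$, its stationary variance $c_0$ and lag-one covariance $c_1$ satisfy $c_1=c_0-zc_1$ and $c_0=(1+z^2)c_0-2zc_1+2z$. The equilibrium ratio is therefore

$$
c_0=\frac{2(1+z)}{(1-z)(2+z)}=1+\tfrac32z+O(z^2). \tag{2}
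$$

Forward Euler gives $(1-z/2)^{-1}$. Both schemes are biased, although the spatial operators are matched. The following theorem shows that the bias can be removed without giving up locality or order.

**Theorem 1.** *Fix $p\ge1$ and an integer $\ell\ge2p\rho$. Let $L\ge8\ell$ be a multiple of $2\ell$. For every $\delta t>0$ there is a Markov transition operator $P$ with the following properties.*

*(a) A step consists of $2^{d+1}$ layers of explicit updates on disjoint cubes of side $2\ell$. It conserves $\sum_x\phi_x$. The work per site is bounded independently of $L$, $\delta t$ and $\phi$.*

*(b) $P$ satisfies detailed balance with respect to $\mu$ and every $\mu_{\bar\phi}$. The only stationary law with mean $\bar\phi$ is $\mu_{\bar\phi}$.*

*(c) For every polynomial $g$ in finitely many sites and every $t_*>0$,*

$$
\|P^ng-e^{n\delta t\mathcal L}g\|_2\le C\,\delta t^{\,p}\qquad(n\delta t\le t_*), \tag{3}
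$$

*with the same constant for all $L$ and all translates of $g$.*

By the Cauchy–Schwarz inequality, (3) bounds the error in any equilibrium correlation $\langle g'(0)g(t)\rangle$ by $C\|g'\|_2\,\delta t^p$.

## 5. Reversible time integrators

Give each bond a flux $\xi_b$. From now on $z=(\phi,\xi)$, and

$$
H=F+\tfrac12|\xi|^2,\qquad \nu\propto e^{-H}dz .
$$

Let $\Pi$ denote the Gaussian average over $\xi$ and let $R$ reverse all fluxes. Write $\partial_b=\partial/\partial\xi_b$ and $\partial_b^*=\xi_b-\partial_b$. The vector field

$$
\mathcal A_b=\xi_bD_b-F_b\partial_b=\partial_b^*D_b-\partial_bD_b^* \tag{4}
$$

generates a Hamiltonian motion of $\phi$ along $G^{\mathsf T}e_b$, where $e_b$ is the unit vector of bond $b$. This motion preserves $\nu$ and the mean of $\phi$.

We will replace such flows by explicit maps and restore $\nu$ with the test of [16, 17]. Let $V$ be spanned by some of the vectors $G^{\mathsf T}e_b$ and some flux coordinates, and let $R_V$ reverse those fluxes. Suppose that a map $\Psi$ moves points only along $V$, does not depend on the other fluxes, and makes $S=R_V\Psi$ a smooth involution of an open set. Put

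$$
\Delta(z)=H(z)-H(\Psi z)+\log|\det\Psi'(z)| . \tag{5}
$$

The associated *update* moves to $\Psi z$ with probability $\min(1,e^\Delta)$. Otherwise, or if $\Psi z$ is undefined, it moves to $R_Vz$.

**Lemma 1.** *The transition operator $\Gamma$ of an update preserves $\nu$ and satisfies $\Gamma^*=R\Gamma R$. If $U$ is a palindromic product of Markov operators with these properties, then $\Pi U\Pi$ satisfies detailed balance for $\mu$. The same holds with $\mu_{\bar\phi}$ in place of $\mu$.*

*Proof.* On each translate of $V$, the measure $\min\{e^{-H(z)},e^{-H(Sz)}|\det S'(z)|\}\,dz$ is invariant under $S$. Thus the Metropolis operator $M$ that proposes $Sz$ is self-adjoint, with or without conditioning on $\bar\phi$. Since $\Gamma=MR_V$, we have $\Gamma^*=R_V\Gamma R_V$. Reversal of the other fluxes commutes with $\Gamma$, so $\Gamma^*=R\Gamma R$. For a palindrome this gives $U^*=RUR$, and $\Pi R=R\Pi=\Pi$ finishes the proof. ∎

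A scheme of order two can now be written in closed form. Let $\Gamma_b$ be the update that proposes one step, of length $\tau$, of a symmetric sixth-order leapfrog composition [20] for $\mathcal A_b$. A visit to bond $b$ has four stages:

1. Draw a standard Gaussian $\xi_b$.
2. Apply $\Gamma_b$.
3. Replace $\xi_b$ by $\omega\xi_b+\sqrt{1-\omega^2}\,\zeta$, with $\zeta$ a fresh standard Gaussian.
4. Apply $\Gamma_b$ again and discard $\xi_b$.

The operator $O$ of stage 3 multiplies the Hermite polynomial of degree $k$ by $\omega^k$, while $\partial_b^*$ and $\partial_b$ raise and lower the degree. At fourth order in $\tau$, only the degree sequences $0,1,0,1,0$ and $0,1,2,1,0$ contribute. Hence (4) gives

$$
\Pi e^{\tau\mathcal A_b}Oe^{\tau\mathcal A_b}\Pi
=1+(1+\omega)\tau^2\mathcal L_b+\frac{1+\omega}{3}\tau^4\mathcal L_b^2+\frac{(1+\omega)(1+3\omega)}6\tau^4D_b^{*2}D_b^2+O(\tau^6).
$$

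For $\omega=-1/3$ and $\tau^2=3\delta t/4$, this is $e^{\delta t\mathcal L_b/2}+O(\delta t^3)$. The same correlation occurs in the scheme of Ninomiya and Ninomiya [21]. A sweep over the bonds followed by the reverse sweep therefore has exact detailed balance and agrees formally with $e^{\delta t\mathcal L}$ through $\delta t^2$. Section 7 shows that it satisfies (3) with $p=2$.

To go further, the error made by splitting $\mathcal L$ must be corrected as well.

## 6. Reversible time integrators of arbitrary order

Set $\varepsilon=\sqrt{2\delta t}$ and $N=2p+2$.

### 6.1 Blocks and elementary fields

A *block* is a cube $\ell k+\{0,\dots,2\ell-1\}^d$ with $k\in\mathbb Z^d$. Its colour is $k$ modulo 2. Blocks of one colour are disjoint, and every set of diameter at most $\ell$ lies in a block.

For bonds $b,c$ and a polynomial $\Omega(\phi,\xi)$ that is even in $\xi$, define the *elementary field*

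$$
Y[b,c,\Omega]=(\partial_c^*\Omega)\,D_b-(D_b^*\Omega)\,\partial_c .
$$

It preserves $\nu$, because $Y^*1=D_b^*\partial_c^*\Omega-\partial_c^*D_b^*\Omega=0$. It also satisfies $RYR=-Y$. In particular, $\mathcal A_b=Y[b,b,1]$.

Each block $Q$ will receive a field

$$
Z_Q=\sum_{w=0,2,\dots,2p-2}\varepsilon^{w+1}Z_{Q,w},
$$

where $Z_{Q,w}$ is a finite sum of elementary fields. We require each of them to satisfy the following condition.

**(Loc)** The bonds $b,c$ and the variables of $\Omega$ are located in a set $X$ of diameter at most $\rho w$, and $X\cup N_b\subset Q$.

The set $X\cup N_b$ has diameter at most $\rho(w+1)\le\ell$, so a suitable block always exists.

List the blocks colour by colour, and then again in reverse order. Call this list $Q_1,\dots,Q_I$, and define the formal power series in $\varepsilon$

$$
\widehat U=e^{Z_{Q_1}}\cdots e^{Z_{Q_I}} .
$$

### 6.2 Matching of cumulants

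**Proposition 1.** *The fields $Z_Q$ can be chosen, as translates of $2^d$ fields independent of $L$, so that*

$$
\Pi\widehat U\Pi=e^{\varepsilon^2\mathcal L/2}\pmod{\varepsilon^N}. \tag{6}
$$

*Proof.* Begin by assigning each $\frac12\varepsilon\mathcal A_b$ to one block containing $N_b$. The factor $\frac12$ compensates for the two visits to that block. We first describe the two sides of (6) for any higher terms that obey (Loc), and then choose those terms.

Call a polynomial *$w$-local* if it is a sum of terms, each involving only variables located in a set of diameter at most $\rho w$. Let $\theta$ be a site field and put $\eta=G\theta$. In describing locality we treat the $\eta_b$ as independent variables.

*Cumulants of model B.* Define the formal series $\chi=\sum_{n\ge1}t^n\chi_n(\phi,\eta)$ by $e^{t\mathcal L}e^{\theta\cdot\phi}=e^{\theta\cdot\phi+\chi}$. Differentiation in $t$ gives $\chi_1=\sum_b(\eta_b^2-F_b\eta_b)$ and

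$$
(n+1)\chi_{n+1}=\mathcal L\chi_n+\sum_b\Big(2\eta_bD_b\chi_n+\sum_{i+j=n}D_b\chi_i\,D_b\chi_j\Big).
$$

The term $\sum_b\eta_b^2$ drops out of this recursion. Apart from that term, induction shows that $\chi_n$ is $n$-local, with monomials of degree $j$ in $\eta$, where $1\le j\le n$. Indeed, $D_b$ annihilates a term unless $N_b$ meets its set, and adjoining $N_b$ adds at most $\rho$ to the sum of the diameters.

Substitute $t=\varepsilon^2/2$ and $\theta\to\theta/\varepsilon$. A monomial then has order $w=2n-j\ge n$ in $\varepsilon$, and $\chi$ becomes

$$
\sigma^{\rm ex}=\tfrac12|\eta|^2+\sum_{w\ge1}\varepsilon^w\sigma^{\rm ex}_w(\phi,\eta).
$$

Each $\sigma_w^{\rm ex}$ is a $w$-local polynomial, vanishes at $\eta=0$, and has parity $(-1)^w$ in $\eta$.

*Cumulants of the scheme.* Expanding $\widehat U$ in products of elementary fields gives

$$
\widehat U\phi=\phi+\varepsilon G^{\mathsf T}J,\qquad J_b=\xi_b+\sum_{w\ge1}\varepsilon^wJ_{b,w}.
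$$

A term of $J_{b,w}$ is a multiple of $Y_1\cdots Y_{k-1}(\partial_c^*\Omega)$, where the last field of the product is $Y_k=Y[b,c,\Omega]$ and the $k$ orders in $\varepsilon$ add up to $w+1$. The term vanishes unless each field acts on a variable introduced to its right. By (Loc), $\eta_bJ_{b,w}$ is therefore $w$-local. Every field has odd order and reverses parity in $\xi$, so $J_{b,w}$ has parity $(-1)^{w+1}$ in $\xi$.

The operator $\widehat U$ is multiplicative. A shift of the Gaussian variable then gives

$$
e^{-\theta\cdot\phi/\varepsilon}\,\Pi\widehat Ue^{\theta\cdot\phi/\varepsilon}
=\Pi e^{\eta\cdot J}
=e^{|\eta|^2/2}\,\Pi\exp\sum_{w\ge1}\varepsilon^w\eta\cdot J_w(\phi,\xi+\eta). \tag{7}
$$

Write its logarithm as $\sigma=\frac12|\eta|^2+\sum_w\varepsilon^w\sigma_w$. Then $\sigma_w$ is a sum of joint cumulants of terms in the last exponent, with orders adding up to $w$. Since the fluxes are independent, a cumulant vanishes unless the sets of its terms form a connected family. Thus $\sigma_w$ is also $w$-local, vanishes at $\eta=0$, and has parity $(-1)^w$ in $\eta$.

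*Induction.* Suppose that $\sigma_v=\sigma_v^{\rm ex}$ at $\eta=G\theta$ for all $v<w$, and put $e_w=\sigma_w^{\rm ex}-\sigma_w$. Then

$$
e^{\sigma^{\rm ex}}-e^{\sigma}=\varepsilon^we_w(\phi,G\theta)\,e^{|G\theta|^2/2}+O(\varepsilon^{w+1}). \tag{8}
$$

Write $e^{\varepsilon^2\mathcal L/2}-\Pi\widehat U\Pi=\sum_n\varepsilon^n\mathcal D_n$. On the left of (8), the term of order $\varepsilon^v$ and degree $j$ in $\theta$ is the order-$j$ symbol of the differential operator $\mathcal D_{v+j}$. Hence $\mathcal D_{w+j}$ has order at most $j$, and its order-$j$ symbol is the degree-$j$ part of $e_we^{|G\theta|^2/2}$. Each $\mathcal D_n$ is symmetric in $L^2(\mu)$, because $\widehat U^*=R\widehat UR$.

If $w$ is odd, only odd $j$ occur in this expression. Taking the adjoint reverses the sign of a leading symbol of odd order, so all these symbols vanish. Therefore $e_w(\phi,G\theta)=0$, and no correction is needed.

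If $w$ is even, $e_w$ is a sum of $w$-local monomials $\gamma(\phi)\eta_b\eta_c\eta^\beta$ with $|\beta|$ even. For each of them, add

$$
\tfrac12\varepsilon^{w+1}\,Y\big[b,c,\gamma(\phi)\mathrm{He}_\beta(\xi)\big] \tag{9}
$$

to a block satisfying (Loc). Here $\mathrm{He}_\beta=(\partial^*)^\beta1$ is a product of Hermite polynomials. This leaves the lower orders of $J$ unchanged and adds $\gamma\,\partial_c^*\mathrm{He}_\beta$ to $J_{b,w}$. Since $\Pi\,\mathrm{He}_\beta(\xi+\eta)=\eta^\beta$ for every $\beta$, equation (7) shows that exactly the missing monomial is added to $\sigma_w$.

After the steps $w=1,\dots,2p-1$, the operator $\mathcal D_n$ vanishes for $n<2p$, and $\mathcal D_{2p}$ has order zero. It annihilates constants, so it vanishes too. Finally $\mathcal D_{2p+1}=0$, because conjugation by $R$ replaces $\varepsilon$ by $-\varepsilon$ in $\widehat U$. This proves (6).

All choices can be made periodically, with period $2\ell$. Only connected clusters of diameter at most $\ell$ enter them, and these do not wrap around the lattice. Hence the fields do not depend on $L$. ∎

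As an illustration, for the undivided flow of $\varepsilon\sum_b\mathcal A_b$ one finds $\sigma_2^{\rm ex}=-\frac14\sum\eta_b\eta_cD_bF_c$ and $\sigma_2=-\frac16\sum\eta_b\eta_cD_bF_c$. The first correction is then $-\frac1{12}\varepsilon^3\sum Y[b,c,D_bF_c]$. With blocks, the rule (9) also removes the splitting error.

### 6.3 Explicit block updates

Let $W_Q$ be the span of the vectors $G^{\mathsf T}e_b$ with $N_b\subset Q$. Let $V_Q$ be the product of $W_Q$ with the fluxes located in $Q$, and let $R_Q$ reverse those fluxes. Choose linear coordinates on the variables in $Q$ that are adapted to $V_Q$.

Every polynomial field along $V_Q$ is a sum of monomial fields $\kappa y^j\partial_y$, where $y$ is a coordinate along $V_Q$ and $\kappa$ depends only on the other coordinates. Their time-$\tau$ flows are explicit:

$$
y\mapsto y+\kappa\tau\ \ (j=0),\qquad y\mapsto ye^{\kappa\tau}\ \ (j=1),\qquad 
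y\mapsto \frac{y}{[1-(j-1)\kappa\tau y^{j-1}]^{1/(j-1)}}\ \ (j\ge2). \tag{10}
$$

The last map is defined where the bracket is positive. The inverses and Jacobians are explicit as well.

Let $\Phi_t$ be the local flow of $Z_Q$. There is a finite composition $T$ of maps (10) with $T=\Phi_{1/2}+O(\varepsilon^N)$. To build it, start from the identity. If the current error is $\varepsilon^kv+O(\varepsilon^{k+1})$, then $v$ is a polynomial field along $V_Q$. Composing with the time-$\varepsilon^k$ flows of its monomials removes this term.

Now define

$$
\Psi_Q=R_Q\circ T^{-1}\circ R_Q\circ T .
$$

The map $R_Q\Psi_Q$ is an exact involution of its open domain. Since $R_Q\Phi_{-1/2}R_Q=\Phi_{1/2}$,

$$
\Psi_Q=\Phi_1+O(\varepsilon^N). \tag{11}
$$

Let $\Gamma_Q^0$ be the update with this proposal. It reads only variables in $Q$, because the derivatives of $F$ along $W_Q$ depend only on those variables.

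To ensure ergodicity we mix in a rare random-walk move. Let $M_Q$ propose a standard Gaussian displacement of $\phi$ in $W_Q$ and apply the ordinary Metropolis test. The integrator is

$$
\Gamma_Q=(1-\vartheta)\Gamma^0_Q+\vartheta M_Q,\qquad \vartheta=\min(\tfrac12,\varepsilon^N),\qquad 
P=\Pi\,\Gamma_{Q_1}\cdots\Gamma_{Q_I}\,\Pi . \tag{12}
$$

In words, one draws a Gaussian flux on each bond, sweeps the colours forwards and backwards, and discards the fluxes.

*Proof of Theorem 1(a) and (b).* Part (a) holds by construction. The operator $M_Q$ is self-adjoint and commutes with $R$, so Lemma 1 gives detailed balance.

With positive probability, every update in a step is an accepted random-walk move. The spaces $W_Q$ together span the range of $G^{\mathsf T}$, which consists of all fields of zero mean. So, from any field, $P$ reaches every set of positive volume in the hyperplane of fixed mean. Two stationary laws on this hyperplane therefore cannot be mutually singular, which implies uniqueness. ∎

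## 7. Model B: Anharmonic fluctuations

We now turn the formal identity (6) into the bound (3). We may assume that $\varepsilon$ is small, since the left side of (3) never exceeds $2\|g\|_2$. Test functions $u$ are smooth, and they and all their derivatives belong to every $L^r$ with $r<\infty$. Define

$$
[u]_{n,r}=\sum_{1\le|\alpha|\le n}\|\partial^\alpha u\|_r ,
$$

where $\alpha$ runs over multi-indices in all variables of the lattice. We write $[u]^Q_{n,r}$ when only variables in $Q$ are differentiated.

### 7.1 Equilibrium bounds

**Lemma 2.** *For $r\ge1$, $\|\phi_x\|_r\le Cr^{1/(2m)}$. If $v$ is $u$ minus its conditional mean given the variables outside $Q$, then $\|v\|_4\le C[u]^Q_{1,4}$.*

*Proof.* For $m=1$ the field is Gaussian with bounded mean and variance. For $m\ge2$ and even $k$, integration by parts gives

$$
\big\langle\phi_x^{k+1}\big(f'(\phi_x)+K(\Lambda\phi)_x\big)\big\rangle=(k+1)\langle\phi_x^k\rangle .
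$$

By Hölder's inequality and translation invariance, the $K$ term is at most $C_0\langle\phi_x^{k+2}\rangle$ in modulus. Since $\phi f'(\phi)-C_0\phi^2\ge c\phi^{2m}-C$ with $c>0$, we obtain $\langle\phi_x^{k+2m}\rangle\le C(k+1)\langle\phi_x^k\rangle$. Iteration proves the first claim.

A density proportional to $e^{-V_1-V_2}$, with $\operatorname{Hess}V_1\ge c>0$ and $V_2$ bounded, satisfies $\operatorname{Var}v\le c^{-1}e^{\operatorname{osc}V_2}\langle|\nabla v|^2\rangle$ [22]. The function $f$ is a uniformly convex function plus a bounded one. Hence this inequality holds for the conditional law on $Q$, uniformly in the outside variables. Applying it to $v$ and to $v^2$ gives, conditionally,

$$
\langle v^4\rangle=\langle v^2\rangle^2+\operatorname{Var}(v^2)\le C\langle v^4\rangle^{1/2}\langle|\nabla v|^4\rangle^{1/2}.
$$

Divide by $\langle v^4\rangle^{1/2}$, square, and average over the outside variables. ∎

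### 7.2 Error of one block

Write $e^{Z_Q}=\sum_k\varepsilon^kE_{Q,k}$, with $E_{Q,0}=1$. For $k\ge1$, $E_{Q,k}$ is a differential operator of order at most $k$ in the variables of $Q$. It has polynomial coefficients and no term of order zero.

**Lemma 3.** *For $1\le n\le N$,*

$$
\Big\|\Gamma_Qu-\sum_{k<n}\varepsilon^kE_{Q,k}u\Big\|_2\le C\varepsilon^n[u]^Q_{n,4}. \tag{13}
$$

*Proof.* The operator on the left annihilates functions of the outside variables. We may therefore replace $u$ by the function $v$ of Lemma 2. Replacing $\Gamma_Q$ by $\Gamma_Q^0$ then costs at most $2\varepsilon^N\|v\|_2$.

Let $|z|$ be the norm of the block variables and let $\mathcal G=\{|z|\le\varepsilon^{-\iota}\}$, where $\iota>0$ is chosen below. By Lemma 2, $\nu(\mathcal G^c)$ is smaller than any power of $\varepsilon$. The operator $\Gamma_Q^0$ preserves $\nu$, so it is a contraction on $L^4$. Hölder's inequality now bounds the contribution of $\mathcal G^c$ to each term of (13) by $C\varepsilon^N[u]^Q_{n,4}$.

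Write $\Psi_\varepsilon$ for $\Psi_Q$. Apart from the reflections, each of its factors has the form $z\mapsto z+\varepsilon\pi_1\psi(\varepsilon\pi_2)$, where $\pi_1,\pi_2$ are polynomials in $(\varepsilon,z)$ and $\psi$ is analytic near zero. For small $\iota$, all $z\in\mathcal G$ and $0\le\varepsilon'\le\varepsilon$, every such factor of $\Psi_{\varepsilon'}$ is defined and moves its argument by at most one. By the chain rule, the $\varepsilon'$-derivatives of order at most $N$ of $\Psi_{\varepsilon'}$, and of the function $\Delta_{\varepsilon'}$ in (5), are bounded by $\Xi=C(1+|z|)^C$.

The exact flow preserves $\nu$. By (11), the Taylor coefficients of $\Delta_{\varepsilon'}$ below order $N$ therefore vanish, and

$$
|\Delta_{\varepsilon'}|\le\varepsilon^N\Xi\quad\text{on }\mathcal G .
$$

Decrease $\iota$ so that the right side is at most one there. A change of variables then gives, for any function $h$,

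$$
\|1_{\mathcal G}\,h\circ\Psi_{\varepsilon'}\|_4\le e^{1/4}\|h\|_4 . \tag{14}
$$

On $\mathcal G$ the rejection probability is at most $\varepsilon^N\Xi$, so

$$
|\Gamma_Q^0v-v\circ\Psi_\varepsilon|\le\varepsilon^N\Xi\,\big(|v\circ R_Q|+|v\circ\Psi_\varepsilon|\big).
$$

Taylor's formula and (11) also give, on $\mathcal G$,

$$
\Big|v\circ\Psi_\varepsilon-\sum_{k<n}\varepsilon^kE_{Q,k}v\Big|
\le C\varepsilon^n\Xi^n\int_0^1\sum_{1\le|\alpha|\le n}|\partial^\alpha v|\circ\Psi_{t\varepsilon}\,dt ,
$$

with derivatives taken in $Q$. Take $L^2$ norms of both bounds and use Hölder's inequality, (14) and Lemma 2. ∎

### 7.3 Error of one step

**Lemma 4.** *There is a finite $r$, depending only on $p$, such that for functions $u$ of $\phi$,*

$$
\Big\|Pu-\sum_{k\le p}\frac{(\delta t\mathcal L)^k}{k!}u\Big\|_2\le C\,\delta t^{\,p+1}[u]_{N,r}.
$$

*Proof.* Abbreviate $Q_j$ to $j$. Let $U_i=\Gamma_1\cdots\Gamma_i$, with $U_0=1$. Let $\mathcal R_{n,i}$ be $U_i$ minus the terms of order below $n$ in $e^{Z_1}\cdots e^{Z_i}$. The identity $U_i=1+\sum_{j\le i}U_{j-1}(\Gamma_j-1)$ and its formal counterpart give

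$$
\mathcal R_{n,i}u=\sum_{j\le i}\Big[U_{j-1}\Big(\Gamma_j-\sum_{k<n}\varepsilon^kE_{j,k}\Big)u+\sum_{k=1}^{n-1}\varepsilon^k\,\mathcal R_{n-k,j-1}E_{j,k}u\Big]. \tag{15}
$$

Each variable belongs to $2^{d+1}$ blocks of the list. Consequently,

$$
\sum_j[u]^{Q_j}_{n,4}\le C[u]_{n,4},\qquad \sum_j[E_{j,k}u]_{n-k,r}\le C[u]_{n,2r}\quad(k\ge1). \tag{16}
$$

For the second bound, expand by the Leibniz rule. Each term is a polynomial on $Q_j$ times a derivative $\partial^\alpha u$ that involves at least one variable of $Q_j$. A given $\alpha$ thus occurs a bounded number of times. Hölder's inequality and Lemma 2 remove the polynomials.

Every $U_j$ is a contraction on $L^2(\nu)$. Induction on $n$, using (13), (15) and (16), now gives

$$
\|\mathcal R_{n,i}u\|_2\le C\varepsilon^n[u]_{n,2^{n+1}}
$$

uniformly in $i$. Set $n=N$ and $i=I$, apply $\Pi$, and use Proposition 1. ∎

### 7.4 Error of many steps

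The remaining difficulty is that $f''$ is unbounded, so a perturbation can travel arbitrarily fast through regions of large field. The moment bound shows that such regions are rare enough.

**Lemma 5.** *For $g$ as in Theorem 1 and all finite $n$ and $r$, $\sup_{t\le t_*}[e^{t\mathcal L}g]_{n,r}\le C$.*

*Proof.* Run (1) in equilibrium. The linearized equation has the finite-range matrix

$$
\Theta_{xy}(t)=-\Lambda_{xy}f''(\phi_y(t))-K(\Lambda^2)_{xy}.
$$

By stationarity and Lemma 2, $\|\Theta_{xy}(t)\|_r\le Cr^{1-1/m}$. Expand the propagator $\mathcal T(t,t')$ of the linearized equation in time-ordered products. The $k$th term involves at most $C^k$ paths starting at $x$. Hölder's inequality with exponent $rk$ on each factor gives

$$
\sup_x\sum_y\|\mathcal T_{xy}(t,t')\|_r\le1+\sum_{k\ge1}\frac{(Ct_*)^k(rk)^{k(1-1/m)}}{k!}<\infty . \tag{17}
$$

Let $\partial^\alpha$ differentiate with respect to the initial field, and put

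$$
I_{n,r}=\sup_{x,\;t\le t_*}\sum_{|\alpha|=n}\|\partial^\alpha\phi_x(t)\|_r .
$$

Equation (17) bounds $I_{1,r}$. For $n\ge2$, $\partial^\alpha\phi$ solves the linearized equation with zero initial value and a source. The source at $x$ is a sum of terms

$$
-\Lambda_{xy}\,f^{(k+1)}(\phi_y)\prod_{i=1}^k\partial^{\alpha_i}\phi_y ,
$$

over partitions of the $n$ derivatives into $k\ge2$ nonempty groups. By Hölder's inequality, the sum over $\alpha$ of its norms is bounded by products of $I_{n_i,r'}$ with $n_i<n$ and $r'$ finite. Duhamel's formula and (17) then bound every $I_{n,r}$ by induction.

Since $g$ involves finitely many sites, the chain rule bounds $\sum_{1\le|\alpha|\le n}\|\partial^\alpha g(\phi(t))\|_r$. By Fubini's theorem, the noise averages of these derivatives are the weak derivatives of $e^{t\mathcal L}g$. Jensen's inequality gives the stated bound, and Sobolev embedding gives smoothness. ∎

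*Proof of Theorem 1(c).* Put $u_t=e^{t\mathcal L}g$. The Taylor remainder of $e^{\delta t\mathcal L}u_t$ after order $p$ has norm at most $\delta t^{p+1}\|\mathcal L^{p+1}g\|_2\le C\delta t^{p+1}$. Lemmas 4 and 5 therefore give

$$
\|(P-e^{\delta t\mathcal L})u_t\|_2\le C\delta t^{\,p+1}\qquad(t\le t_*).
$$

Now use

$$
P^ng-u_{n\delta t}=\sum_{k=0}^{n-1}P^{n-1-k}(P-e^{\delta t\mathcal L})u_{k\delta t}.
$$

Because $P$ preserves $\mu$ exactly, it is a contraction on $L^2(\mu)$. The sum is thus at most $Ct_*\delta t^p$. ∎

The same proof covers the closed-form scheme of section 5, with $N=6$. Lemma 3 applies to $\Gamma_b$ on the set $N_b$. When the expansion of $\Gamma_b$ is applied to a function of $\phi$, the refreshment $O$ acts only on its polynomial coefficients. A second use of Lemma 3 therefore gives (13) for a whole visit, with $L^8$ in place of $L^4$. The proof of Lemma 4 then applies to the product of the visits.

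## 8. Model B: Structure factor and range

Define the dynamic structure factor

$$
S(\mathbf q,t)=L^{-d}\sum_{x,y}e^{\mathrm i\mathbf q\cdot(x-y)}\langle\phi_x\,e^{t\mathcal L}\phi_y\rangle ,
$$

and define $S_{\delta t}$ in the same way with $P^n$, where $t=n\delta t$. By Theorem 1(b), the stationary equal-time structure factor is exact. The ratio (2) is replaced by one at every wave number and time step, and this remains true for the interacting model. At unequal times, any prescribed order is available.

**Corollary 1.** *Let $j\in\{0,2\}$, $p>d+j$ and $\delta t\le1$. Then, uniformly in $L$, $\mathbf q$ and $t\le t_*$,*

$$
|S_{\delta t}(\mathbf q,t)-S(\mathbf q,t)|\le C\,q^{\,j}\,\delta t^{\,p-d-j}.
$$

*Proof.* Let $d_{xy}=\langle\phi_x(P^n-e^{t\mathcal L})\phi_y\rangle$. By (3), $|d_{xy}|\le C\delta t^p$.

One step has range less than $\ell_*=2^{d+2}\ell$. If $|x-y|\ge n\ell_*$, deleting all updates whose blocks contain $x$ leaves $P^n\phi_y$ unchanged. The remaining dynamics preserves both $\mu$ and $\phi_x$. Hence

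$$
\langle\phi_xP^n\phi_y\rangle=\langle\phi_x\phi_y\rangle .
$$

The same identity holds for $n'=\lfloor|x-y|/\ell_*\rfloor$ steps of length $t/n'$. Applying (3) to that finer scheme gives $|d_{xy}|\le C|x-y|^{-p}$ whenever $|x-y|\ge\ell_*t_*/\delta t$. Summing the two bounds over their respective regions yields

$$
\sum_x|x-y|^j\,|d_{xy}|\le C\delta t^{\,p-d-j}.
$$

Detailed balance and conservation give $d_{xy}=d_{yx}$ and $\sum_xd_{xy}=0$. The Fourier factor can therefore be replaced by $\cos(\mathbf q\cdot(x-y))-1$, whose modulus is at most $Cq^j|x-y|^j$. ∎

With $\ell=2p\rho$, the range $\ell_*$ is proportional to $p$. This growth cannot be avoided, even if detailed balance is given up.

**Proposition 2.** *Let $K>0$. Suppose an integrator satisfies (3) for $g=\phi_0$ on arbitrarily large lattices, and that $P\phi_0$ depends only on sites within a fixed distance $\ell'$ of the origin. Then $\ell'\ge(p-1)(4s-2)$.*

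*Proof.* Taking $n=1$ in (3) gives

$$
P\phi_0=\sum_{k<p}\frac{\delta t^k}{k!}\mathcal L^k\phi_0+O(\delta t^p)\quad\text{in }L^2(\mu).
$$

Project onto the orthogonal complement of the functions of the sites within distance $\ell'$, and let $\delta t\to0$. It follows that $\mathcal L^k\phi_0$ depends only on those sites for every $k<p$.

The stencil of $\Lambda^2$ has a single extreme point $y$ in the first coordinate direction, at distance $4s-2$. By induction, $\mathcal L^k\phi_0$ equals $(-K(\Lambda^2)_{0y})^k\phi_{ky}$ plus a polynomial in sites with smaller first coordinate. Take $k=p-1$. ∎

## 9. Outlook

Exact detailed balance, exact conservation, strict locality and arbitrary order in space and time can be achieved together for nonlinear model B. Like a cell dynamical system [23], the integrator (12) is a local map in discrete time. Its equilibrium is independent of the step, and its kinetics converges to that of the lattice equation uniformly in the volume. The blocks break translation and cubic symmetry only at the order of the error. Conjugating each step by a uniformly random lattice symmetry restores both exactly and preserves Theorem 1, since detailed balance and Lemma 4 survive this averaging.

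The constant in (3) depends on the time horizon and on the model parameters in lattice units, so the theorem does not address the continuum limit. The norm is that of equilibrium. It covers initial laws with a square-integrable density, but gives no volume-independent bound for a deep quench. The number of correction terms also grows quickly with $p$, and we have not measured the practical efficiency of the high-order schemes.

## Reference

1. P. C. Hohenberg and B. I. Halperin, Rev. Mod. Phys. 49, 435 (1977).
2. A. Donev, E. Vanden-Eijnden, A. L. Garcia and J. B. Bell, arXiv:0906.2425; F. Balboa Usabiaga et al., arXiv:1108.5188.
3. M. R. Banerjee, S. Succi, S. Ansumali and R. Adhikari, arXiv:1705.10828.
4. S. Delong, B. E. Griffith, E. Vanden-Eijnden and A. Donev, Phys. Rev. E 87, 033302 (2013).
5. A. Florio, E. Grossi, A. Soloviev and D. Teaney, Phys. Rev. D 105, 054512 (2022).
6. C. Chattopadhyay, J. Ott, T. Schäfer and V. Skokov, arXiv:2304.07279.
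7. M. Harhoff, S. Schlichting and L. von Smekal, arXiv:2602.00207.
8. N. Bou-Rabee, A. Donev and E. Vanden-Eijnden, arXiv:1309.5037.
9. M. Fathi and G. Stoltz, arXiv:1505.04905.
10. G. Stoltz and Z. Trstanova, arXiv:1609.02891.
11. A. Beskos and G. O. Roberts, Ann. Appl. Probab. 15, 2422 (2005); F. Chen, S. Chewi, A. Rakhlin and M. S. Zhang, arXiv:2608.05022.
12. G. Arampatzis, M. A. Katsoulakis and P. Plecháč, arXiv:1208.1049.
13. Q. Sheng, IMA J. Numer. Anal. 9, 199 (1989); M. Suzuki, J. Math. Phys. 32, 400 (1991).
14. H. A. Forbert and S. A. Chin, Phys. Rev. E 63, 016703 (2000).
15. R. Trivedi, X. Yu and D. Malz, arXiv:2609.36203; Z. Shen, Y. Wu, X. Yuan and Y. Zhang, arXiv:2610.05362; K. Mizuta, arXiv:2609.26372.
16. S. Duane, A. D. Kennedy, B. J. Pendleton and D. Roweth, Phys. Lett. B 195, 216 (1987); A. M. Horowitz, Phys. Lett. B 268, 247 (1991).
17. Y. Fang, J. M. Sanz-Serna and R. D. Skeel, arXiv:1402.7107.
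18. E. A. Cornish and R. A. Fisher, Rev. Int. Stat. Inst. 5, 307 (1938); A. Abdulle, D. Cohen, G. Vilmart and K. C. Zygalakis, SIAM J. Sci. Comput. 34, A1800 (2012).
19. B. Fornberg, SIAM J. Numer. Anal. 27, 904 (1990).
20. H. Yoshida, Phys. Lett. A 150, 262 (1990).
21. M. Ninomiya and S. Ninomiya, arXiv:0709.2434.
22. D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), chapter 4.
23. Y. Oono and S. Puri, Phys. Rev. Lett. 58, 836 (1987).
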